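# Computing Plug-in Estimators of Optimal Transport in Almost-Linear Time in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plug-in estimators of optimal transport maps and Wasserstein distances solve a linear program with one variable for each pair of observations. We show that, in every fixed dimension $d$, they can be computed almost as fast as the $N$ observations can be read. For the quadratic cost, if one sample has a bounded density on a bounded set, the program can be solved to any inverse-polynomial accuracy in time $N^{1+o(1)}$, whatever the other sample is. Under a mild separation condition the solution is exact with high probability. For arbitrary data in the unit cube, accuracy $\varepsilon$ takes time $(N+\varepsilon^{-d/2})N^{o(1)}$. Consequently, the time needed to estimate $W_2^2(\mu,\nu)$ within $\varepsilon$ is $\varepsilon^{-\max\{2,d/2\}+o(1)}$, which matches the sample complexity. We also obtain almost-linear time for every cost $\|x-y\|^p$, $p\ge1$, when both samples have bounded densities, and for exact quadratic transport between histograms on a grid. No regularity of the transport map is assumed.

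## 1 Introduction

Let $X_1,\dots,X_m\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$ be samples in $\mathbb R^d$, with empirical measures $\hat\mu_m$ and $\hat\nu_n$. The standard way to estimate the optimal transport (OT) map $T_0$ from $\mu$ to $\nu$, or the distance $W_2(\mu,\nu)$, is to solve the OT problem between $\hat\mu_m$ and $\hat\nu_n$. The accuracy of this procedure is well understood. For $m=n$ and $d\ge5$, Chizat et al. [11] showed that it estimates $W_2^2(\mu,\nu)$ at rate $n^{-2/d}$. Deb, Ghosal and Sen [13] proved the same rate for the squared error of the barycentric projection when $T_0$ is Lipschitz; see also [19].

These guarantees presuppose that a linear program with $mn$ variables has been solved accurately. In [13, Section 2.3] this is done by the Hungarian algorithm in cubic time, as part of a discussion of the trade-off between statistical and computational efficiency. The cost of this step is also a main motivation for regularized substitutes for OT [12].

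The goal of this paper is to determine how much time the plug-in estimator really needs. In fixed dimension the answer is $(m+n)^{1+o(1)}$. This holds for the exact estimator when the densities are bounded, and for an estimator with the same rate for all compactly supported distributions.

### 1.1 Background on optimal transport

Let $x_1,\dots,x_m,y_1,\dots,y_n\in[0,1]^d$, let $a$ and $b$ be probability vectors, and put $N:=m+n$ and $c_{ij}:=\|x_i-y_j\|^p$. A *plan* is a nonnegative matrix $\pi$ with row sums $a$ and column sums $b$. Kantorovich duality states that

$$\min_\pi\langle c,\pi\rangle=\max_{u,v}D(u,v),\qquad D(u,v):=\sum_ia_iu_i+\sum_jb_jv_j. \tag{1.1}$$

The maximum is over *feasible* pairs $(u,v)$, meaning those whose *slacks*

$$s_{ij}:=c_{ij}-u_i-v_j$$

are all nonnegative. Every plan satisfies $\langle c,\pi\rangle-D(u,v)=\langle s,\pi\rangle$. The value of (1.1) is the $p$-th power of the Wasserstein distance $W_p$ between the two weighted point sets.

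### 1.2 Computing the barycentric projection

The barycentric projection of a plan $\pi$ is $T^\pi(x_i):=a_i^{-1}\sum_j\pi_{ij}y_j$. The estimator of [13] is $T^\pi$ for an optimal $\pi$, with $p=2$ and uniform weights. It can be read off from the nonzero entries of $\pi$.

Throughout, $d\ge2$, $p\ge1$ and an arbitrary constant $A\ge2$ are fixed. Implicit constants and $o(1)$ terms depend only on them. The weights are integer multiples of $1/U$, where $U\le N^A$; for empirical measures, take $U=mn$. The accuracy $\varepsilon$ lies in $[N^{-A},1]$. Time is counted in the real RAM model, in which an arithmetic operation, a comparison, a square root or an evaluation of the cost takes one step. All our algorithms are deterministic.

**Definition 1.1.** An *$\varepsilon$-solution* consists of a plan $\pi$ with entries in $U^{-1}\mathbb Z$, given as a list of its nonzero entries, and a feasible pair $(u,v)$ such that $\langle c,\pi\rangle-D(u,v)\le\varepsilon$.

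Thus the marginals are exact, and $(u,v)$ certifies the accuracy.

### 1.3 Contributions

1. Theorem 2.1 reduces (1.1) to a coarse geometric task: describing the pairs of small slack by a small directed graph, up to a multiplicative error in the slack.

2. We carry out this task in three settings, each in every dimension.
   - For $p=2$ and one sample with a bounded density, the time is $N^{1+o(1)}$ (Theorem 2.2), and the exact plan is recovered (Corollary 2.3).
   - For $p=2$ and arbitrary data, the time is $(N+\varepsilon^{-d/2})N^{o(1)}$ (Theorem 2.4).
   - For $p\ge1$ and two samples with bounded densities, and for $p>1$ and histograms on a grid, the time is $N^{1+o(1)}$ (Theorem 2.5).

3. We determine the time complexity of estimating $W_2^2$ up to subpolynomial factors (Section 3.1), and compute exact multivariate ranks in almost-linear time (Section 3.2).

The results are asymptotic. The hidden factors are large, and we make no claim about practical speed.

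### 1.4 Related work

Almost-linear minimum-cost flow algorithms [10, 7] solve (1.1) in time $N^{2+o(1)}$. For uniform weights and $m=n$, geometric scaling algorithms reach high accuracy with about $N^{3/2}$ weighted nearest-neighbor operations [25]. For two random samples from a common planar distribution, exact algorithms with about $N^{7/4}$ such operations are given in [16, 23]. For histograms on a grid and $p=2$, Jacobs and Phillips [17] combine the layered network of [4] with [7] to obtain time $N^{1+1/d+o(1)}$.

Faster algorithms are known at low accuracy. They include near-linear approximation schemes for $p=1$ [15], an $N^{5/4}$ scheme for $p=2$ in the plane [18], and a near-linear additive approximation for $p=2$ [1]. Their running times are *multiplied* by a power of $1/\varepsilon$, so they are not almost linear at the statistical accuracy $\varepsilon=N^{-2/d}$. Multiscale solvers [22, 24] are fast in practice, but have no comparable guarantee.

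We borrow several ideas. Improving a dual solution by repeated approximate solves is related to cost scaling and to boosting for transshipment [26]. Compressed bipartite graphs are combined with fast flow algorithms in [8]. Lemma A.1 is a version of the economic cap covering [14, 5]. Hierarchies of such caps are used in [3] to approximate convex bodies, and the pairing of primal and dual volumes appears in [2]. The repeated compression in Theorem 2.4 resembles butterfly algorithms [9]. Theorem 2.5 makes Minty's change of variables quantitative, in the form used in [21]. Corollary 2.3 uses an isolation argument in the spirit of [6].

## 2 Main results

**Definition 2.1 (Threshold network).** Fix a feasible pair $(u,v)$, and let $t>0$ and $K\ge1$. A *$(t,K)$-network* is a directed acyclic graph whose paths have $O(\log N)$ arcs. It contains a source without incoming arcs for each $i$ and a sink without outgoing arcs for each $j$, and it satisfies

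$$s_{ij}\le t\quad\Longrightarrow\quad\text{there is a path from } i \text{ to } j\quad\Longrightarrow\quad s_{ij}\le Kt. \tag{2.1}$$

**Theorem 2.1 (Reduction).** Let $K\le N$, and let $S\ge N$ be bounded by a fixed power of $N$. Suppose that a $(t,K)$-network can be built in time $S$ for every feasible pair and every $t\ge\varepsilon/(8K^2)$. Then an $\varepsilon$-solution can be computed in time $KSN^{o(1)}$.

All proofs are in Appendix A.

**Remark 2.1 (How Theorem 2.1 is used).** The factor $K$ affects the running time but not the final accuracy, so a crude description of the slacks is enough. Such a description can be short because the slacks are nonnegative, which strongly restricts where they can be small.

### 2.1 Quadratic cost with one diffuse sample

**Definition 2.2.** For $\kappa\geq 1$, a family of points is *$\kappa$-diffuse* if every convex set $C$ contains at most $\kappa(1+N\operatorname{vol}C)$ of them. It is *$\kappa$-diffuse on cubes* if this holds for all axis-parallel cubes $C$.

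By Lemma B.3, independent points with densities bounded by $M_0$ are $O(M_0+\log N)$-diffuse with probability at least $1-N^{-A}$.

**Theorem 2.2.** Let $p=2$ and suppose that $x_1,\dots,x_m$ are $\kappa$-diffuse. For arbitrary points $y_j$ and arbitrary weights, an $N^{-A}$-solution can be computed in time $\kappa N^{1+o(1)}$.

As in Brenier's theorem, the hypothesis concerns only one marginal. For random data the accuracy can be upgraded to exactness.

**Corollary 2.3 (Exact plug-in estimator).** Let $p=2$. Fix the weights, and fix points $y_j$ with $\|y_j-y_{j'}\|_\infty\ge N^{-A}$ for $j\ne j'$. Let $x_1,\dots,x_m$ be independent, with densities on $[0,1]^d$ bounded by $M_0\le N$. With probability $1-O(N^{-A})$, the optimal plan is unique, and it is computed exactly in time $M_0N^{1+o(1)}$.

The separation condition holds with high probability if the $y_j$ are an independent sample with a bounded density.

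**Remark 2.2 (Unbounded supports).** For $p=2$, translating or dilating either point set does not change the optimal plans. Suppose that $\mu$ has a bounded density and a stretched exponential moment, as a Gaussian does. Condition on the likely event that its sample lies in a cube of side $(\log N)^{O(1)}$, and rescale. Corollary 2.3 then applies with $M_0=(\log N)^{O(1)}$.

**Remark 2.3 (Proof technique).** The points having small slack with $y_j$ lie in the projection of a cap of a convex set in $\mathbb R^{d+1}$. We group these caps into classes of comparable caps. The projections of the classes have total volume $N^{o(1)}$, so all the sample points in each of them can be listed.

### 2.2 Quadratic cost with arbitrary data

**Theorem 2.4.** Let $p=2$. For arbitrary points and weights, an $\varepsilon$-solution can be computed in time

$$\big(N+\varepsilon^{-d/2}\big)N^{o(1)}.$$

The two terms are added, so accuracy $N^{-2/d}$ costs only almost-linear time.

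**Remark 2.4 (Proof technique).** Without diffuseness, a region of small volume can contain most of the points. A second packing argument, in the space of slopes, shows that there are only about $t^{-d/2}$ classes of caps at threshold $t$. We apply this to both point sets. One application builds a tree on the $y_j$. The others compress the $x_i$ at each node of that tree before passing them down.

### 2.3 Other costs and histograms

**Theorem 2.5.** Suppose that either

1. $p>1$ and both point sets are $\kappa$-diffuse on cubes, or
2. $p=1$ and both point sets are $\kappa$-diffuse.

Then, for arbitrary weights, an $N^{-A}$-solution can be computed in time $\kappa^2N^{1+o(1)}$.

This covers every $p\ge1$ for two samples with bounded densities. It also covers the grid $\{1/q,\dots,1\}^d$, which is $O(1)$-diffuse on cubes when $N=2q^d$. For $p=2$, the cost of a plan on this grid with entries in $U^{-1}\mathbb Z$ is a multiple of $1/(Uq^2)$, and some optimal plan has such entries. Taking $\varepsilon<1/(Uq^2)$ shows that *exact quadratic transport between any two histograms on the grid takes time $q^{d+o(1)}$*. The bound in [17] is $q^{d+1+o(1)}$.

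## 3 Applications

### 3.1 Estimating Wasserstein distances and transport maps

Let $r_n:=n^{-1/2}$ for $d\le3$, $r_n:=n^{-1/2}\log(1+n)$ for $d=4$, and $r_n:=n^{-2/d}$ for $d\ge5$.

**Theorem 3.1.** Let $\mu$ and $\nu$ be arbitrary probability measures on $[0,1]^d$. From independent samples of size $n$ from each, one can compute in time $n^{1+o(1)}$ a plan $\pi$ between $\hat\mu_n$ and $\hat\nu_n$ such that

$$\mathbb E\,\big|\langle c,\pi\rangle-W_2^2(\mu,\nu)\big|\lesssim r_n .$$

If $\nu=T_0\#\mu$, where $T_0$ is the $L$-Lipschitz gradient of a convex function $\varphi_0$ on $\mathbb R^d$, then also

$$\mathbb E\int\|T^\pi-T_0\|^2\,d\hat\mu_n\lesssim Lr_n .$$

The second bound is the rate of [13, Corollary 2.3]. The first shows that $W_2^2$ can be estimated with expected error $\varepsilon$ in time $\varepsilon^{-\max\{2,d/2\}+o(1)}$.

This exponent is optimal, because that many observations are needed. Indeed, the minimax risk is at least of order $n^{-1/2}$ by a two-point argument, and at least of order $(n\log n)^{-2/d}$ for $d\ge5$ by [20, Theorem 22].

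**Remark 3.1 (Smoothed estimators).** The estimator of [13, Section 2.3] draws $M$ points from each of two bounded, compactly supported density estimates, and matches them in time $O(M^3)$. Corollary 2.3 computes the same matching in time $M^{1+o(1)}$ with high probability. It does not change the way $M$ grows with the smoothness.

### 3.2 Multivariate ranks and independence testing

The distribution-free tests in [13, Section 3.2] replace the data by their *multivariate ranks*. These are given by the optimal assignment, for $p=2$, of the data to an independent reference sample.

**Corollary 3.2.** Let $z_1,\dots,z_n\in\mathbb R^d$ be distinct points whose largest and smallest pairwise distances have ratio at most $n^A$. Let the reference sample be uniform on $[0,1]^d$. With probability $1-O(n^{-A})$ over the reference sample, the exact ranks are computed in time $n^{1+o(1)}$.

The data may therefore be heavy-tailed, dependent, or concentrated on a set of lower dimension.

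## A Appendix

Section A.1 proves the results of Section 2, and Section A.2 those of Section 3. The symbol $\omega$ denotes a factor of the form $\exp(O(\sqrt{\log N}))$, which may change from line to line. We write $\operatorname{osc}_Cg:=\sup_Cg-\inf_Cg$.

All our networks have $K\le\omega$. For large $N$ it therefore suffices to construct them for $t\ge N^{-A-1}$. We may also assume that $\kappa\le N$.

### A.1 Proofs from Section 2

**Proof of Theorem 2.1.** We maintain a feasible pair $(u,v)$ and an upper bound $g$ on its gap $G:=\min_\pi\langle s,\pi\rangle$. Initially $(u,v)=0$ and $g=d^{p/2}$. One round proceeds as follows.

Put $t_{-1}:=0$ and $t_k:=2^kg/(2K)$ for $0\le k\le q$, where $q=O(\log N)$ is the first index with $t_q>Ug$. For each such $k$, build a $(t_k,K)$-network $H_k$. Let $H_{q+1}$ join all sources to all sinks through one extra vertex. Glue these graphs along their sources and sinks. In $H_k$, give cost $t_{k-1}$ to the arcs leaving a source and cost zero to all other arcs.

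Let $\tilde s_{ij}$ be the least cost of a path from $i$ to $j$. Taking the first $k$ with $s_{ij}\le t_k$, or $k=q+1$ if there is none, shows that $\tilde s_{ij}\le s_{ij}$.

The costs are polynomially bounded integer multiples of $t_0$. Lemma B.1 gives a minimum-cost flow from $a$ to $b$ with values in $U^{-1}\mathbb Z$. Its cost $\tilde G$ satisfies $\tilde G\le G\le g$. The lemma also gives $(u',v')$ with

$$u_i'+v_j'\le\tilde s_{ij}\le s_{ij},\qquad D(u',v')=\tilde G .$$

The flow does not use $H_{q+1}$, since that would cost at least $t_q/U>g$.

Decompose the flow into paths, and let $\pi$ be the plan formed by their endpoints. There are at most as many paths as arcs, and each has $O(\log N)$ arcs. A path from $i$ to $j$ in $H_k$ satisfies $s_{ij}\le Kt_k\le2Kt_{k-1}+g/2$. Hence

$$G\le\langle s,\pi\rangle\le2K\tilde G+g/2\le3Kg. \tag{A.1}$$

If $3Kg\le\varepsilon$, output $\pi$ and $(u,v)$. Otherwise replace $(u,v)$ by the feasible pair $(u+u',v+v')$. By (A.1), its gap is

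$$G-\tilde G\le G-\frac{G-g/2}{2K}\le\Big(1-\frac1{4K}\Big)g,$$

and we take the right side as the new $g$.

There are $O(K\log N)$ rounds, each taking time $SN^{o(1)}$. In every round $g\ge\varepsilon/(4K)$, so all thresholds are at least $\varepsilon/(8K^2)$. ∎

Theorems 2.2 and 2.4 rest on two lemmas about affine functions. All polytopes below are bounded and have nonempty interior. Let $\Omega\subset\mathbb R^d$ be a polytope and $(\ell_j)_{j\in J}$ a finite nonempty family of affine functions. For $z=(x,w)\in\Omega\times\mathbb R$, put

$$s_j(z):=w-\ell_j(x).$$

Call $z$ *admissible* if $s_j(z)\ge0$ for all $j\in J$. The *width* of $(\Omega,J)$ is $\max_{j,j'\in J}\sup_\Omega|\ell_j-\ell_{j'}|$.

For a convex body $C\subset\mathbb R^d$, put $C^\circ:=\{\theta:\operatorname{osc}_{x\in C}(\theta\cdot x)\le1\}$. John's theorem gives $\operatorname{vol}C\,\operatorname{vol}C^\circ\asymp1$.

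**Lemma A.1 (Splitting).** There is a constant $\Gamma=\Gamma(d)\ge2$ with the following property. Let $(\Omega,J)$ have width at most $\tau$, and let $0<\delta\le\tau$. Then there are polytopes $\Omega_l\subset\Omega$ and disjoint nonempty sets $J_l\subset J$, indexed by a nonempty set $\mathcal L$, such that:

(a) if $z=(x,w)$ is admissible and $s_j(z)\le\delta$, then $j\in J_l$ and $x\in\Omega_l$ for some $l$;

(b) $s_j(z)\le\Gamma(s_{j'}(z)+\delta)$ for all admissible $z$ and all $j,j'\in J_l$;

(c) each $(\Omega_l,J_l)$ has width at most $\Gamma\delta$;

(d) $\sum_l\operatorname{vol}\Omega_l\le\Gamma\operatorname{vol}\Omega$;

(e) $|\mathcal L|\le\Gamma(\tau/\delta)^{d/2}$.

If $\Omega$ is given by $F$ inequalities, then each $\Omega_l$ is given by $F+O((\tau/\delta)^{d+1})$ inequalities, and the construction takes time $|J|(F\tau/\delta)^{O(1)}$.

*Proof.* **Step I: Reduction to a small family.** Greedily choose a maximal $\delta$-separated subset $R\subset J$ for the uniform norm on $\Omega$. Affine functions form a space of dimension $d+1$, so $|R|\le(1+2\tau/\delta)^{d+1}$. Assign to each $j$ some $k(j)\in R$ within distance $\delta$, with $k(j)=j$ for $j\in R$. Put

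$$\varphi:=\max_{k\in R}\ell_k,\qquad \mathcal E:=\{(x,w):x\in\Omega,\ w\ge\varphi(x)\}.$$

Every admissible point lies in $\mathcal E$. For $\theta\in\mathbb R^d$, let $f_\theta(x,w)$ be $w-\theta\cdot x$ minus its minimum over $\mathcal E$. Let $\theta_k$ be the slope of $\ell_k$, and write $f_k:=f_{\theta_k}$. Then $s_k-f_k$ is a nonnegative constant for each $k\in R$.

Discard each $k$ for which this constant exceeds $2\delta$, together with all $j$ assigned to it. A discarded $j$ has $s_j>\delta$ on $\mathcal E$. Any $k$ that attains the maximum in $\varphi$ somewhere in $\Omega$ is kept. The remaining $j$ satisfy

$$f_{k(j)}-\delta\le s_j\le f_{k(j)}+3\delta\quad\text{on }\mathcal E. \tag{A.2}$$

Define the cap $C_k:=\{z\in\mathcal E:f_k(z)\le\delta\}$, and choose $z_k=(\xi_k,\varphi(\xi_k))\in\mathcal E$ with $f_k(z_k)=0$. For $z\in\mathcal E$, the point $z_k+\frac{\delta}{\delta+f_k(z)}(z-z_k)$ lies in $C_k$. Therefore every affine function $g$ satisfies

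$$|g(z)-g(z_k)|\le\big(1+f_k(z)/\delta\big)\operatorname{osc}_{C_k}g,\qquad z\in\mathcal E. \tag{A.3}$$

**Step II: The classes.** Let $\Lambda:=2(d+2)$. Call $k$ and $l$ *close* if $f_k\le\Lambda\delta$ on $C_l$ and $f_l\le\Lambda\delta$ on $C_k$. In that case (A.3) gives $f_k+\delta\le3\Lambda(f_l+\delta)$ on $\mathcal E$, and likewise with $k$ and $l$ exchanged.

Let $\mathcal L$ be a maximal set of remaining elements of $R$ no two of which are close. Assign each remaining $k$ to a close $l\in\mathcal L$, and let $J_l$ consist of those $j$ for which $k(j)$ is assigned to $l$. By (A.2), for $j\in J_l$,

$$0\le s_j+\delta\le12\Lambda(f_l+\delta)\ \text{ on }\mathcal E,\qquad f_l+\delta\le6\Lambda(s_j+\delta)\ \text{ at admissible points}. \tag{A.4}$$

This proves (b). Put

$$\Sigma_l(h):=\{x\in\Omega:f_l(x,\varphi(x))\le h\},\qquad\Omega_l:=\Sigma_l(12\Lambda\delta).$$

Since $f_l$ increases in $w$, the second part of (A.4) gives (a). The first part, applied at $(x,\varphi(x))$ for $x\in\Omega_l$, gives (c).

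The construction uses only linear programs in fixed dimension with $O(F+|R|)$ constraints. This gives the stated time and the bound on the number of inequalities.

**Step III: Packing the caps.** Let $\bar z_l$ be the centroid of $C_l$, and put $C_l':=(C_l+\bar z_l)/2\subset C_l$. A nonnegative affine function on a convex body in $\mathbb R^{d+1}$ takes at least $1/(d+2)$ of its maximum at the centroid. Hence, for $z\in C_l'$,

$$\max_{C_l}f_{l'}\le\Lambda f_{l'}(z).$$

If $C_l'$ and $C_{l'}'$ had a common point, then $l$ and $l'$ would be close. So the sets $C_l'$, $l\in\mathcal L$, are disjoint. They lie in $\{(x,w):x\in\Omega,\ 0\le w-\varphi(x)\le\delta\}$, and therefore

$$\sum_l\operatorname{vol}C_l\le2^{d+1}\delta\operatorname{vol}\Omega .$$

Also $\operatorname{vol}C_l\ge(\delta/2)\operatorname{vol}\Sigma_l(\delta/2)$. By convexity, shrinking $\Omega_l$ about $\xi_l$ by the factor $1/(24\Lambda)$ maps it into $\Sigma_l(\delta/2)$. These facts prove (d).

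**Step IV: Packing the slopes.** Put $P_l:=\theta_l+(\delta/2)\Sigma_l(\delta)^\circ$. For $\theta\in P_l$, let $g(x,w):=(\theta-\theta_l)\cdot(x-\xi_l)$. The projection of $C_l$ is $\Sigma_l(\delta)$, so (A.3) gives $|g|\le(f_l+\delta)/2$ on $\mathcal E$. Now $f_\theta=f_l-g-\min_{\mathcal E}(f_l-g)$, and this minimum lies in $[-\delta/2,0]$. Thus

$$\tfrac12(f_l-\delta)\le f_\theta\le\tfrac32f_l+\delta\quad\text{on }\mathcal E .$$

If $\theta\in P_l\cap P_{l'}$, it follows that $f_l\le3f_{l'}+3\delta$ and $f_{l'}\le3f_l+3\delta$, so $l$ and $l'$ are close. Hence the sets $P_l$, $l\in\mathcal L$, are disjoint.

Since $f_l(x,\varphi(x))\le\varphi(x)-\ell_l(x)\le\tau$ on $\Omega$, convexity gives $\Sigma_l(\delta)\supset\xi_l+(\delta/\tau)(\Omega-\xi_l)$. Therefore $P_l\subset\theta_l+(\tau/2)\Omega^\circ$. Moreover $\theta_l-\theta_{l'}\in2\tau\Omega^\circ$, so all the $P_l$ lie in one translate of $3\tau\Omega^\circ$. By the Cauchy–Schwarz inequality and (d),

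$$|\mathcal L|\,\delta^{d/2}\lesssim\sum_l\big(\operatorname{vol}\Sigma_l(\delta)\operatorname{vol}P_l\big)^{1/2}\lesssim\big(\operatorname{vol}\Omega\cdot\tau^d\operatorname{vol}\Omega^\circ\big)^{1/2}\lesssim\tau^{d/2}.$$

This is (e). ∎

**Lemma A.2 (Tree of classes).** Let $\Omega$ be given by $\omega$ inequalities. Suppose that $\operatorname{osc}_\Omega(\ell_j-\ell_{j'})\le\tau$ for all $j,j'\in J$, and let $t>0$ satisfy $\tau/t\le N^{O(1)}$. Put

$$B:=e^{\sqrt{\log N}},\qquad\tau_0:=2\tau+2\Gamma t,\qquad\tau_{k+1}:=\max\{\tau_k/B,\Gamma t\}.$$

In time $\omega|J|$ one can build a rooted tree whose leaves lie at the first depth $k$ with $\tau_k=\Gamma t$. Each node $\zeta$ has at most $\omega$ children. It carries a polytope $\Omega_\zeta$, given by $\omega$ inequalities, and a nonempty set $J_\zeta\subset J$. The root carries $\Omega$, both objects decrease along branches, and the sets $J_\zeta$ at each depth are disjoint. Moreover:

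(i) if $z=(x,w)$ is admissible and $s_j(z)\le t$, then $j\in J_\zeta$ and $x\in\Omega_\zeta$ for some leaf $\zeta$;

(ii) $s_j(z)\le2\Gamma(s_{j'}(z)+t)$ for all admissible $z$ and all $j,j'$ in a common leaf;

(iii) at depth $k$ there are at most $\omega(\tau_0/\tau_k)^{d/2}$ nodes, each has width at most $\tau_k$, and their polytopes have total volume at most $\omega\operatorname{vol}\Omega$.

*Proof.* Fix $x_0\in\Omega$, and let $j_0$ maximize $\ell_j(x_0)$. Discard each $j$ with $\ell_j(x_0)<\ell_{j_0}(x_0)-\tau-t$. For such $j$ we have $s_j\ge\ell_{j_0}-\ell_j>t$ at all admissible points. The remaining indices form the root, whose width is at most $2\tau+t\le\tau_0$.

Split each node at depth $k-1$ by Lemma A.1, with $\delta=\delta_k:=\tau_k/\Gamma\ge t$. The depth is $O(\sqrt{\log N})$ and $\tau_{k-1}/\delta_k\le\Gamma B$. This gives the time and size bounds. Iterating (a) gives (i), and iterating (c)–(e) gives (iii).

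For (ii), let $\zeta_0,\zeta_1,\dots$ be the branch leading to the leaf. If $x$ lies in all its polytopes, apply (b) to the last split, for which $\delta=t$. Otherwise let $k\ge1$ be the first depth with $x\notin\Omega_{\zeta_k}$. The point $z$ is admissible for the node $\zeta_{k-1}$. By (a) and disjointness, $s_{j'}(z)>\delta_k$. Then (b) gives $s_j(z)\le2\Gamma s_{j'}(z)$. ∎

**Proof of Theorem 2.2.** Given a feasible pair, put

$$\ell_j(x):=2y_j\cdot x-\|y_j\|^2+v_j,\qquad\Omega:=[0,1]^d. \tag{A.5}$$

The value of $s_j$ at the point $(x_i,\|x_i\|^2-u_i)$ is $s_{ij}$, so these points are admissible. Build the tree of Lemma A.2 with $\tau=2d$. Compute the lists $I_\zeta:=\{i:x_i\in\Omega_\zeta\}$ from the root downwards, by testing each point in a node's list against its children.

At each depth there are at most $n$ nodes. By diffuseness and (iii), their lists have total length at most $\kappa(n+\omega N)$. So this takes time $\kappa\omega N$.

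For each leaf $\zeta$, choose $j_\zeta\in J_\zeta$ and create one vertex. It receives an arc from each $i\in I_\zeta$ with $s_{ij_\zeta}\le4\Gamma t$, and sends an arc to each $j\in J_\zeta$.

If $s_{ij}\le t$, then (i) and (ii) give a path from $i$ to $j$. If there is such a path, then (ii) gives $s_{ij}\le2\Gamma(4\Gamma+1)t\le10\Gamma^2t$. We have built a $(t,10\Gamma^2)$-network, and Theorem 2.1 applies. ∎

**Proof of Corollary 2.3.** Let $\sigma:=N^{-A}$. Call a plan *integral* if its entries lie in $U^{-1}\mathbb Z$. All vertices of the set of plans are integral. We first bound the probability that there are an optimal integral plan $\pi^*$ and a different integral plan $\pi$ whose cost is within $\varepsilon$ of the optimum.

Decompose $U(\pi-\pi^*)$ into simple alternating cycles whose signs agree with it. Adding $1/U$ times any one of them to $\pi^*$ gives a plan. Each therefore adds a nonnegative cost, and these costs sum to at most $\varepsilon$. So we may assume that there is only one cycle. Then some row $i$ of $\pi$ is obtained from that of $\pi^*$ by moving mass $1/U$ from one column $j$ to another column $j'$. Choose a coordinate $k$ in which $y_j$ and $y_{j'}$ differ by at least $\sigma$.

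Regard $F:=\max_{\pi'}\sum_{i',j''}\pi'_{i'j''}\,x_{i'}\cdot y_{j''}$ as a function of the $k$-th coordinate $\xi\in\mathbb R$ of $x_i$. It is convex, with slopes in $[0,a_i]$. The plans $\pi^*$ and $\pi$ give affine minorants of $F$ whose slopes differ by at least $\sigma/U$. At the observed $\xi$, the first equals $F$ and the second is within $\varepsilon$ of $F$. With $h:=2\varepsilon U/\sigma$, this implies

$$F(\xi+h)+F(\xi-h)-2F(\xi)\ge h\sigma/U-\varepsilon=\varepsilon .$$

The left side is nonnegative for all $\xi$, and its integral over $\mathbb R$ is at most $h^2a_i$. So the inequality holds on a set of length at most $h^2a_i/\varepsilon$. By Fubini's theorem and a union bound over $i$ and $k$, the probability in question is at most $4dM_0\varepsilon U^2/\sigma^2$.

Take $\varepsilon=N^{-5A-1}$. With probability $1-O(N^{-A})$, the optimal plan is unique and is the plan of every $\varepsilon$-solution. Lemma B.3 and Theorem 2.2, with $5A+1$ in place of $A$, finish the proof. ∎

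**Proof of Theorem 2.4.** We build a $(t,\omega)$-network in time $\omega(N+t^{-d/2})$. The result then follows from Theorem 2.1.

Use the functions (A.5). Let $q=O(\sqrt{\log N})$ bound the depth of their tree for all thresholds that are at least $N^{-A-1}$. Put $t_k:=(4\Gamma)^kt$, and let $\mathcal T$ be their tree for the threshold $t_q$, with widths $\tau_k$. Choose $j_\zeta\in J_\zeta$ for every node $\zeta$.

**Step I: Construction.** Each node $\zeta$ will receive a list $I_\zeta\subset\{i:x_i\in\Omega_\zeta\}$, and the network will have a vertex $(i,\zeta)$ for each $i\in I_\zeta$. The list of the root contains all $i$, and its vertices are the sources.

Let $\zeta$ be an internal node at depth $k$ with a nonempty list. Exchange the roles of the two point sets by putting

$$\ell_i'(y):=2x_i\cdot y-\|x_i\|^2+u_i\quad(i\in I_\zeta),\qquad\Omega':=y_{j_\zeta}+\tau_k\Omega_\zeta^\circ .$$

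The polytope $\Omega'$ has one inequality for each ordered pair of vertices of $\Omega_\zeta$, so it is given by $\omega$ inequalities. Since $\zeta$ has width at most $\tau_k$, it contains $y_j$ for all $j\in J_\zeta$. For these $j$, the points $(y_j,\|y_j\|^2-v_j)$ are admissible, with slacks $s_{ij}$. Also $\operatorname{osc}_{\Omega'}(\ell_i'-\ell_{i'}')\le4\tau_k$, because $x_i,x_{i'}\in\Omega_\zeta$.

Apply Lemma A.2 to this family with threshold $t_k$, and choose one representative index in each leaf of the resulting auxiliary tree. If $i$ lies in a leaf, let $\hat\imath$ be its representative. Since $\tau_k\ge t$, there are at most $\omega(\tau_k/t)^{d/2}$ representatives. By (ii),

$$s_{\hat\imath j}\le2\Gamma(s_{ij}+t_k),\qquad s_{ij}\le2\Gamma(s_{\hat\imath j}+t_k)\qquad(j\in J_\zeta). \tag{A.6}$$

For each child $\zeta'$ of $\zeta$ with $x_{\hat\imath}\in\Omega_{\zeta'}$, put $\hat\imath$ into $I_{\zeta'}$ and add the arc $(i,\zeta)\to(\hat\imath,\zeta')$.

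At each leaf $\zeta$ of $\mathcal T$, add one vertex. It receives an arc from each $(i,\zeta)$ with $s_{ij_\zeta}\le4\Gamma t_q$, and sends an arc to each sink $j\in J_\zeta$.

**Step II: Small slack gives a path.** Suppose that $s_{ij}\le t$. By (i), $j$ lies in a leaf of $\mathcal T$. Let $\zeta_0,\zeta_1,\dots$ be its branch, and put $i_0:=i$.

Assume that $\zeta_k$ is internal and that we have reached $(i_k,\zeta_k)$ with $s_{i_kj}\le t_k$. By (i) for the auxiliary tree, $i_k$ has a representative $i_{k+1}$. By (A.6), $s_{i_{k+1}j}\le t_{k+1}\le t_q$. By (i) for $\mathcal T$, the point $x_{i_{k+1}}$ lies in every polytope of the branch. So the path continues to $(i_{k+1},\zeta_{k+1})$. At the leaf, (ii) shows that it continues to $j$.

**Step III: A path gives small slack.** If a path to $j$ passes through $(i',\zeta)$ for a leaf $\zeta$, then $s_{i'j}\le10\Gamma^2t_q$ by (ii). By (A.6), each step back towards the root multiplies this bound by at most $4\Gamma$. Thus (2.1) holds with $K=10\Gamma^2(4\Gamma)^{2q}=\omega$.

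**Step IV: Running time.** Building $\mathcal T$ takes time $\omega n$, and the further work at $\zeta$ is at most $\omega|I_\zeta|$. The list of the root has length $m$. By (iii), the lists at depth $k+1$ have total length at most

$$\omega(\tau_0/\tau_k)^{d/2}(\tau_k/t)^{d/2}=\omega(\tau_0/t)^{d/2}\le\omega(1+t^{-d/2}),$$

because $\tau_0=4d+2\Gamma t_q$. Summing over depths completes the proof. ∎

**Proof of Theorem 2.5.** We build a $(t,9)$-network in time $O(\kappa^2N\log^2N)$ and apply Theorem 2.1. A *block* is a product $I\times J$ of index sets. To *list* a block means to add the arc $i\to j$ for each of its pairs with $s_{ij}\le t$.

**Step I: Separation from the diagonal.** Let $h\asymp N^{-1/d}$ be a power of two, and let $\chi=\chi(d,p)$ be a large constant. Start from the pair of unit cubes. Subdivide a pair of dyadic cubes of side $\lambda$ into its $4^d$ subpairs whenever $\lambda>h$ and the cubes are at distance less than $\chi\lambda$.

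This leaves $O(N)$ pairs of side $h$, which we list in total time $O(\kappa^2N)$. For each $\lambda>h$ it leaves $O(\lambda^{-d})$ pairs $(P,P')$ of side $\lambda$, at distance between $\chi\lambda$ and $O(\lambda)$. We treat each of these separately.

**Step II: The case $p>1$.** The Hessian $H(z)$ of $\|z\|^p$ has eigenvalues $p\|z\|^{p-2}$ and $p(p-1)\|z\|^{p-2}$. Let $H_0$ be its value at the difference of the centers of $P$ and $P'$. For large $\chi$, homogeneity gives $\|H_0^{-1/2}H(x-y)H_0^{-1/2}-\mathrm{Id}\|\le1/4$ on $P\times P'$.

For $x,x'\in P$ and $y,y'\in P'$, put $\xi:=H_0^{1/2}(x-x')$, $\eta:=H_0^{1/2}(y-y')$ and

$$\Delta:=c(x,y')+c(x',y)-c(x,y)-c(x',y').$$

Integrating the mixed derivative of $c$ gives

$$|\Delta-\xi\cdot\eta|\le\tfrac14\|\xi\|\|\eta\|. \tag{A.7}$$

Consider the block formed by a pair of subcubes of side $r$. Taking $x',y'$ in (A.7) to be their centers shows that it satisfies the hypothesis of Lemma B.2, with error $\tau_r:=C\lambda^{p-2}r^2$.

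Now suppose that $(x,y)$ and $(x',y')$ are data pairs with slack at most $3\tau_r$. The dual variables cancel in $\Delta$, so feasibility gives $\Delta\ge-6\tau_r$. By (A.7), $\|\xi+\eta\|^2\ge\frac34(\|\xi\|^2+\|\eta\|^2)-12\tau_r$. Hence

$$\|x-x'\|+\|y-y'\|\lesssim\|(x+y)-(x'+y')\|+r. \tag{A.8}$$

The set $P+P'$ is covered by $O((\lambda/r)^d)$ cubes of side $r$. By (A.8), only $O((\lambda/r)^d)$ blocks of side $r$ contain a pair with slack at most $3\tau_r$.

Starting from $r=\lambda$, process each nonempty block as follows.

- If $\tau_r\le t$, add the network of Lemma B.2 and stop.
- Otherwise compute the number $\hat s$ of that lemma. If $\hat s>2\tau_r$, discard the block, since all its slacks exceed $t$.
- Otherwise subdivide the block, or list it if $r=h$.

A block in the last case contains a pair with slack at most $3\tau_r$. So $O((\lambda/r)^d)$ blocks of side $r$ are visited, and each has $O(\kappa Nr^d)$ points. Summed over the pairs $(P,P')$, the work is $O(\kappa N)$ for each choice of $(\lambda,r)$. Listing costs $O(\kappa^2N)$ for each $\lambda$. This gives the claimed bound.

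**Step III: The case $p=1$.** We replace cubes by tubes. Call the direction joining the centers of $P$ and $P'$ vertical, and place two horizontal hyperplanes between the cubes, at distance $\rho:=\chi\lambda/2$ from each other. The segment from $x\in P$ to $y\in P'$ crosses them, in this order, at points $\bar x$ and $\bar y$. These lie in two $(d-1)$-dimensional cubes of side $2\sqrt d\,\lambda$ centered on the vertical axis.

To a pair $(Q,Q')$ of dyadic subcubes of side $r$, associate the line through their centers. Its block consists of the points of $P$ and $P'$ within horizontal distance $C_1r$ of that line. All heights are $O(\rho)$. Hence, for a large constant $C_1$, the block contains every pair with $(\bar x,\bar y)\in Q\times Q'$, and it contains the blocks of the subpairs of $(Q,Q')$. By diffuseness it has $O(\kappa(1+N\lambda r^{d-1}))$ points.

Let $e$ be the unit direction of the line, oriented from $P$ to $P'$. On the block, $y-x=\rho'e+z$ with $\rho'\ge\rho$ and $\|z\|\le2C_1r$. Therefore

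$$0\le\|y-x\|-e\cdot(y-x)\le\frac{\|z\|^2}{2\rho'}\le\tau_r:=\frac{Cr^2}{\lambda},$$

so Lemma B.2 applies.

For two pairs $(x,y)$ and $(x',y')$, use $\|x-y'\|\le\|x-\bar x\|+\|\bar x-\bar y'\|+\|\bar y'-y'\|$ and the analogous bound for $\|x'-y\|$. They give

$$\|\bar x-\bar y'\|+\|\bar x'-\bar y\|-\|\bar x-\bar y\|-\|\bar x'-\bar y'\|\ge\Delta .$$

In horizontal coordinates, the cost between the hyperplanes is $(\rho^2+\|\bar x-\bar y\|^2)^{1/2}$. For large $\chi$, its Hessian is within $1/(4\rho)$ of $\mathrm{Id}/\rho$. So the proof of (A.8) applies to the crossing points, in dimension $d-1$. A pair in the block of $(Q,Q')$ has crossing points within $C_1r$ of the centers of $Q$ and $Q'$. It follows that only $O((\lambda/r)^{d-1})$ blocks of side $r$ contain a pair with slack at most $3\tau_r$.

Run the procedure of Step II, listing at the first $r$ with $N\lambda r^{d-1}\le1$. Since $N\lambda^d\gtrsim1$, every visited scale satisfies $N\lambda r^{d-1}\gtrsim1$. The work for each $(\lambda,r)$ is therefore

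$$O\big(\lambda^{-d}\cdot(\lambda/r)^{d-1}\cdot\kappa N\lambda r^{d-1}\big)=O(\kappa N).$$

Listing again costs $O(\kappa^2N)$ for each $\lambda$. ∎

### A.2 Proofs from Section 3

**Proof of Theorem 3.1.** Apply Theorem 2.4 with $\varepsilon=n^{-\min\{1/2,2/d\}}$, so that $\varepsilon^{-d/2}\le n$. By [11, Theorem 2], $\mathbb E|W_2^2(\hat\mu_n,\hat\nu_n)-W_2^2(\mu,\nu)|\lesssim r_n$ for all $\mu,\nu$ on $[0,1]^d$. The first claim follows.

Let $\varphi_0^*$ be the convex conjugate of $\varphi_0$. Testing the supremum defining $\varphi_0^*(y)$ at $x+(y-T_0(x))/L$ gives

$$\varphi_0(x)+\varphi_0^*(y)-x\cdot y\ge\frac1{2L}\|y-T_0(x)\|^2 .$$

Integrate against $\pi$ and take expectations. The marginals of $\pi$ have expectations $\mu$ and $\nu$, and $\int\varphi_0\,d\mu+\int\varphi_0^*\,d\nu=\int x\cdot T_0(x)\,d\mu$. Hence

$$\mathbb E\int\|y-T_0(x)\|^2\,d\pi\le L\big(\mathbb E\langle c,\pi\rangle-W_2^2(\mu,\nu)\big)\lesssim Lr_n .$$

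As in [13], Jensen's inequality conditional on $x$ passes this bound to $T^\pi$. ∎

**Proof of Corollary 3.2.** Translate and dilate the data so that they have diameter one and lie in $[0,1]^d$. This preserves the optimal assignment. Apply Corollary 2.3, with a larger $A$, taking the reference points as the $x_i$ and the data as the $y_j$. ∎

## B Auxiliary results

We use [7, Theorem 1.1]. It states that, in a directed graph with $E$ arcs and polynomially bounded integer demands, capacities and costs of either sign, an exact integral minimum-cost flow can be found deterministically in time $E^{1+o(1)}$.

**Lemma B.1 (Flows and potentials).** Consider a feasible uncapacitated flow problem on an acyclic graph with $E$ arcs and polynomially bounded integer demands and costs. In time $E^{1+o(1)}$ one can find an optimal integral flow and a potential $\psi$ such that $\psi(\text{head})-\psi(\text{tail})\le\text{cost}$ on every arc, with equality on the arcs that carry flow.

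In the proof of Theorem 2.1 we take $u_i'=-\psi(i)$ and $v_j'=\psi(j)$.

*Proof.* The graph is acyclic, so capacities equal to the total supply impose no constraint. Thus [7] gives an optimal flow. Its residual graph, which consists of all arcs and the reversals of those carrying flow, has no negative cycle. Add a root joined to every vertex at cost zero. The distances $\psi$ from the root have the required properties.

To compute them, apply [7] again to send one unit from the root to every vertex, with capacities equal to the number of vertices. A shortest-path tree gives a feasible flow. Hence an optimal flow uses only arcs whose cost equals the increment of $\psi$. Its support reaches every vertex, so a graph search recovers $\psi$. ∎

**Lemma B.2 (Nearly additive blocks).** Let $(u,v)$ be feasible. Suppose that $|c_{ij}-\alpha_i-\beta_j|\le\tau$ on $I\times J$, for known $\alpha$ and $\beta$. In time $O(|I|+|J|)$ one can compute a number $\hat s$ within $\tau$ of $\min_{I\times J}s_{ij}$. If $\tau\le t$, one can also build a $(t,9)$-network for this block in the same time.

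*Proof.* Put $\alpha_i':=\alpha_i-u_i$, $\beta_j':=\beta_j-v_j$ and $\hat s:=\min\alpha'+\min\beta'$. The first claim is immediate, and feasibility gives $\hat s\ge-\tau$.

Let $\tau\le t$. If $\hat s>2t$, no arcs are needed. Otherwise join all $i$ with $\alpha_i'\le\min\alpha'+3t$ to all $j$ with $\beta_j'\le\min\beta'+3t$, through one vertex. If $s_{ij}\le t$, then $\alpha_i'+\beta_j'\le2t\le\hat s+3t$, so $i$ is joined to $j$. Every joined pair has $s_{ij}\le\hat s+6t+\tau\le9t$. ∎

**Lemma B.3 (Samples are diffuse).** Let $x_1,\dots,x_m$ be independent, with densities bounded by $M_0$. With probability at least $1-N^{-A}$, they are $O(M_0+\log N)$-diffuse.

*Proof.* Almost surely, any $d+1$ of the points span a simplex $V$. Let $V^*$ be its dilate by the factor $d+2$ about its centroid. Condition on these $d+1$ points. The number $Z$ of other points in $V^*$ is a sum of independent Bernoulli variables, with mean at most $NM_0\operatorname{vol}V^*$. Chernoff's bound gives $\mathbb P(Z\ge2\mathbb EZ+\lambda)\le e^{-\lambda}$. Take $\lambda=(A+d+1)\log N$ and a union bound over the simplices.

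Suppose that a convex set $C$ contains more than $d$ of the points. Let $V\subset C$ be a simplex of largest volume spanned by them. By maximality, all their barycentric coordinates with respect to $V$ lie in $[-1,1]$, so they all lie in $V^*$. Their number is therefore $O(\log N+NM_0\operatorname{vol}C)$. ∎
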